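\documentclass{article}
\usepackage{fullpage,lmodern,parskip,booktabs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\rv}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\scshape An elementary proof of the phase transition\\ of the random cluster graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditioning the Erd\H{o}s--R\'enyi graph $G(n,p)$ to be a disjoint union of cliques produces a random set partition that serves as a prior in community detection. G\"osgens, L\"uchtrath, Magnanini, Noy and de Panafieu found that it has a phase transition at $p=1/2$. Above this value there is a single clique with high probability, and otherwise the numbers of cliques and edges are asymptotically normal. Their proofs use saddle point analysis and the asymptotics of divergent series. We give a short proof that uses neither. Two inequalities, proved by induction, determine the law of the clique size of a vertex so accurately that the Gaussian limits follow from first moments. The supercritical regime follows from a union bound. We also recover the theorems on the degrees and on the near-critical and sparse regimes, and we correct the order of the variance of the number of edges for $p<1/2$.

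\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 05C80; 60F05; 05A18; 05A20}
\end{abstract}

\tableofcontents

\section{Introduction}

To divide a network into communities by Bayesian inference, one needs a prior distribution on the partitions of its vertices. G\"osgens, L\"uchtrath, Magnanini, Noy and de Panafieu~\cite{GLMNP} identified the prior that is implicit in modularity maximisation with the Erd\H{o}s--R\'enyi null model. The number and the sizes of its blocks therefore indicate which partitions that method favours.

A partition can be drawn as a \emph{cluster graph}, in which two vertices are adjacent when they lie in the same block. The prior is then the \emph{random cluster graph} (RCG), that is, the graph $G(n,p)$ conditioned to be a cluster graph. The main result of~\cite{GLMNP} is that the RCG has a phase transition. With high probability it has one clique for $p>1/2$, about $n/\log n$ cliques for $p=1/2$, and of the order of $n/\sqrt{\log n}$ cliques for $p<1/2$. In the last two cases the fluctuations are Gaussian.

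For $p=1/2$ the partition is uniform. Here the central limit theorem for the number of blocks is due to Harper~\cite{Harper}, who combined the real-rootedness of its generating polynomial with asymptotics of the Bell numbers. Stam's urn model~\cite{Stam} gives another approach to the uniform case; see also~\cite{CDKR}. For $p\ne1/2$, the only proofs that we know are those of~\cite{GLMNP}. Below $1/2$ they expand the generating function of cliques by Laplace's method and verify a variant of Hayman admissibility. Above $1/2$ they apply a theorem on divergent series~\cite{DN}. The number of edges at $1/2$ requires a further saddle point analysis, with a complex saddle point.

Our proof for $p\le1/2$ starts from a standard fact about Gibbs measures: the derivative of $\log\E e^{s\rv F}$ is the mean of $\rv F$ under the law tilted by $e^{s\rv F}$. A Gaussian limit thus follows if the tilted means are known with an error well below the standard deviation, which here is roughly $\sqrt n$. These means depend only on the law of the clique size of one vertex. An elementary bound on that law gives the change of the mean under the relevant tilts up to a power of $\log n$. No asymptotic formula for the partition function is needed, and one calculation covers cliques and edges, at and below the critical value. Beyond basic probability, we use only Stirling's formula, the continuity theorem for moment generating functions and, for one statement about degrees, Dobi\'nski's formula.

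The elementary bound comes from two inequalities of Bender and Canfield~\cite{BC}, one of which is also a theorem of Hansen~\cite{Hansen}. We prove them in Lemma~\ref{lem:mono}. They already appear in~\cite[Lemma~4.2 and Corollary~4.3]{GLMNP}, where they are used for the critical and sparse degree distributions. What we add is that they also yield the central limit theorems, the variances and the subcritical degree distribution. Other borrowed steps are credited where they occur.

Section~\ref{sec:results} states the results. Section~\ref{sec:exact} collects exact identities, and Section~\ref{sec:core} contains the main argument. Sections~\ref{sec:critical}, \ref{sec:sub} and~\ref{sec:super} treat the critical, subcritical and supercritical regimes, which completes the proof of the phase transition. In Sections~\ref{sec:window} and~\ref{sec:sparse} we let $p$ vary with $n$.

\subsection{Main results}\label{sec:results}

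Write $\rv C_n$ and $\rv M_n$ for the numbers of cliques and edges of the RCG on $n$ vertices, where a clique always means a connected component. Let $\rv D_n$ be the degree of a uniform vertex, and let $\rv S_n=\rv D_n+1$ be the size of its clique. A sequence $\rv F_n$ is \emph{asymptotically normal} if $(\rv F_n-\E\rv F_n)/\sqrt{\Var(\rv F_n)}$ converges in distribution to $\mathcal N(0,1)$. The symbol $\tO(a_n)$ means $\bigO(a_n(\log n)^r)$ for some constant $r$.

Put $w=p/(1-p)$. For $p<1/2$ we also define
\[
\beta=\log\frac1w,\qquad
\theta_n=\sqrt{\frac{2\log n}{\beta}}-\frac1\beta,\qquad
\P(Z_\lambda=d)=\frac{w^{(d-\lambda)^2/2}}{\sum_{j\in\mathbb Z}w^{(j-\lambda)^2/2}}\quad(d\in\mathbb Z,\ \lambda\in\mathbb R).
\]
The variance $V(\lambda)$ of the discrete Gaussian $Z_\lambda$ is positive, continuous and $1$-periodic. In particular, $V(\theta_n)=\Theta(1)$.

\paragraph{Number of clusters.}
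The first theorem is~\cite[Theorem~1.1]{GLMNP}, with the oscillating factor of the variance made explicit.

\begin{theorem}[Number of clusters]\label{thm:C}
Fix $p\in(0,1)$.
\begin{enumerate}[(i)]
\item For $p>1/2$, we have $\P(\rv C_n=1)\to1$.
\item For $p=1/2$, the sequence $\rv C_n$ is asymptotically normal, with
\[
\E\rv C_n\sim\frac n{\log n},\qquad \Var(\rv C_n)\sim\frac n{(\log n)^2}.
\]
\item For $p<1/2$, the sequence $\rv C_n$ is asymptotically normal, with
\[
\E\rv C_n\sim n\sqrt{\frac{\beta}{2\log n}},\qquad
\Var(\rv C_n)\sim\frac{nV(\theta_n)}{\theta_n^3}=\Theta\Big(\frac n{(\log n)^{3/2}}\Big).
\]
\end{enumerate}
\end{theorem}

\paragraph{Number of edges.}
The same proof applies to the edges.

\begin{theorem}[Number of edges]\label{thm:M}
Fix $p\in(0,1)$.
\begin{enumerate}[(i)]
\item For $p>1/2$, we have $\P\big(\rv M_n=\binom n2\big)\to1$.
\item For $p=1/2$, the sequence $\rv M_n$ is asymptotically normal, with
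\[
\E\rv M_n\sim\tfrac12n\log n,\qquad \Var(\rv M_n)\sim\tfrac14n(\log n)^2.
\]
\item For $p<1/2$, the sequence $\rv M_n$ is asymptotically normal, with
\[
\E\rv M_n\sim n\sqrt{\frac{\log n}{2\beta}},\qquad
\Var(\rv M_n)\sim\tfrac14n\theta_nV(\theta_n)=\Theta\big(n\sqrt{\log n}\big).
\]
\end{enumerate}
\end{theorem}

This corrects two formulas in~\cite[Theorem~1.2]{GLMNP}. The mean in (ii) is stated there without the factor $1/2$, although Proposition~4.6 of that paper includes it. The variance in (iii) is stated there as $\Theta(n(\log n)^{3/2})$. The extra logarithm enters in the proof of their Proposition~5.4. In their notation, the difference $E_{w,4}E_{w,2}-E_{w,3}^2$ is treated as having order $1$. It has order $\tau^{-2}$, like the analogous difference in their Proposition~5.3.

\paragraph{Degree distribution.}
On the way we obtain~\cite[Theorem~1.3 and Corollary~1.4]{GLMNP}.

\begin{theorem}[Degrees]\label{thm:D}
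Fix $p\in(0,1)$.
\begin{enumerate}[(i)]
\item For $p>1/2$, we have $\P(\rv D_n=n-1)\to1$.
\item For $p=1/2$, the sequence $\rv D_n$ is asymptotically normal, and there are Poisson variables $X_n$ of mean $\log n-\log\log n+o(1)$ such that
\begin{enumerate}[(a)]
\item $\E z^{\rv D_n}\sim\E z^{X_n}$ for each $z\in\mathbb C$;
\item the total variation distance between $\rv D_n$ and $X_n$ tends to $0$.
\end{enumerate}
\item For $p<1/2$, we have $\E\rv D_n=\theta_n+\bigO(1)$. Every $\lambda\in[0,1)$ is the limit of $\theta_n-\lfloor\theta_n\rfloor$ along some subsequence, and along any such subsequence $\rv D_n-\lfloor\theta_n-1\rfloor\to Z_\lambda$ in distribution.
\end{enumerate}
\end{theorem}

\paragraph{The near-critical and sparse regimes.}
Our basic bounds are uniform in $p$, so they also give~\cite[Theorems~1.5--1.7]{GLMNP}.

\begin{theorem}[Near-critical regime]\label{thm:window}
Fix $q\in(0,1)$, and choose $p=p_n$ so that $\P(\rv C_n=1)=q$. Then
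\[
p_n=\frac12+\frac{\log n}{2n}+\bigO\Big(\frac{\log\log n}n\Big).
\]
\end{theorem}

\begin{theorem}[Sparse regime]\label{thm:sparse}
Let $p=p_n$.
\begin{enumerate}[(i)]
\item If $p_n\sim\lambda/n$ with $\lambda>0$, then $\P(\rv D_n\le1)\to1$ and $\P(\rv D_n=0)\to(\sqrt{4\lambda+1}-1)/(2\lambda)$.
\item If $p_n=n^{-2/(d+1)^2+o(1)}$ for an integer $d\ge0$, then $\P(\rv D_n=d)\to1$, and for each fixed integer $d'\ge0$,
\[
\P(\rv D_n=d')=n^{-\left(\frac{d'-d}{d+1}\right)^2+o(1)}.
\]
\end{enumerate}
\end{theorem}

These statements cover all the results of~\cite[Section~1.1]{GLMNP}. We do not revisit the application to community detection, nor the refinements in Propositions~6.2 and~7.3 of that paper.

\section{Exact expressions for weighted cluster graphs}\label{sec:exact}

\subsection{The clique of a vertex}

We add a second parameter, so that the model is closed under tilting. For $u,w>0$, give a cluster graph with $c$ cliques and $m$ edges the weight $u^cw^m$. Let $B_n$ be the total weight of the cluster graphs on $\{1,\dots,n\}$, with $B_0=1$, and choose a graph with probability proportional to its weight. Since $G(n,p)$ gives probability $(1-p)^{\binom n2}w^m$ to each graph with $m$ edges, the RCG is the case $u=1$, $w=p/(1-p)$. Set
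\[
x_n=\frac{nB_{n-1}}{B_n}\quad(n\ge1),\qquad x_n=0\quad(n\le0).
\]

\begin{lemma}\label{lem:exact}
Let $n,k\ge1$ and $f\colon\mathbb N\to\mathbb R$. With $Q$ running over the cliques,
\begin{align}
\P(\rv S_n=k)&=\frac{uw^{\binom k2}}{n\,(k-1)!}\,x_nx_{n-1}\cdots x_{n-k+1},\label{eq:law}\\
\E\sum_Qf(|Q|)&=n\,\E\frac{f(\rv S_n)}{\rv S_n},\label{eq:mean}\\
\frac{n+1}{x_{n+1}}&=u+n\,\E\frac{w^{\rv S_n}}{\rv S_n}.\label{eq:add}
\end{align}
\end{lemma}

\begin{proof}
For $k\le n$, choosing the clique of a given vertex shows that $\P(\rv S_n=k)=\binom{n-1}{k-1}uw^{\binom k2}B_{n-k}/B_n$, which is~\eqref{eq:law}. For $k>n$ both sides vanish. Sharing $f(|Q|)$ equally among the vertices of $Q$ gives~\eqref{eq:mean}. A new vertex either stays isolated, which multiplies the weight by $u$, or joins a clique $Q$, which multiplies it by $w^{|Q|}$. Hence $B_{n+1}/B_n=u+\E\sum_Qw^{|Q|}$, and~\eqref{eq:add} follows from~\eqref{eq:mean}.
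\end{proof}

\subsection{From moment generating functions to limit laws}

The continuity theorem~\cite{Curtiss} says that if $\E e^{tY_n}\to\E e^{tY}<\infty$ for all $t$ in a neighbourhood of $0$, then $Y_n\to Y$ in distribution. At $p=1/2$ we shall tilt in one direction only. This is known to suffice~\cite{MRS}, and we include the short argument.

\begin{lemma}\label{lem:mgf}
Suppose that $\E e^{tY_n}\to e^{t^2/2}$ for all $t\ge0$. Then $Y_n\to\mathcal N(0,1)$ in distribution. If in addition the hypothesis holds for all $t<0$, or if $\limsup\E Y_n^2\le1$, then $\E Y_n^2\to1$.
\end{lemma}

\begin{proof}
The moment generating functions of the laws $e^y\,\P(Y_n\in dy)/\E e^{Y_n}$ tend to $e^{t+t^2/2}$ for $|t|<1$, so these laws converge to $\mathcal N(1,1)$. Integrating $e^{-y}\varphi(y)$ against them, for continuous $\varphi$ of compact support, gives $\E\varphi(Y_n)\to\E\varphi(\mathcal N(0,1))$. This proves the first claim. Fatou's lemma now gives $\liminf\E Y_n^2\ge1$, which settles the second alternative. In the first alternative $\E\cosh Y_n$ is eventually bounded, so $Y_n^2$ is uniformly integrable.
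\end{proof}

\section{Clique sizes and tilted means for $w\le1$}\label{sec:core}

Call $(u,w)$ \emph{admissible} if $w\le\min\{1,u\}$ and $u\ge1/2$. All parameters in this section are admissible.

\subsection{The law of the clique size}

The following lemma is the case of the Bender--Canfield inequalities~\cite{BC} that we need. Its first half is also in~\cite{Hansen}, and the second half is deduced from the first as in~\cite{Matsui}.

\begin{lemma}\label{lem:mono}
For $n\ge1$ we have $x_n\le x_{n+1}$ and $x_n/n\ge x_{n+1}/(n+1)$.
\end{lemma}

\begin{proof}
Since $x_1=1/u$ and $x_2=2/(u+w)$, both inequalities hold for $n=1$. Let $n\ge2$ and assume that $x_1\le\dots\le x_n$. Write $q_n=\E[w^{\rv S_n}/\rv S_n]$. By~\eqref{eq:law},
\[
\frac{(n-1)\,\P(\rv S_{n-1}=k)}{n\,\P(\rv S_n=k)}=\frac{x_{n-k}}{x_n}\qquad(1\le k\le n).
\]
This ratio is at most $1$. Hence $(n-1)q_{n-1}\le nq_n$, which by~\eqref{eq:add} is the second inequality.

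The ratio is also nonincreasing in $k$. So $\P(\rv S_{n-1}=k)-\P(\rv S_n=k)$ changes sign once, from positive to negative, and $\rv S_n$ stochastically dominates $\rv S_{n-1}$. As $w^k/k$ decreases in $k$, we get $q_n\le q_{n-1}\le w\le u$. Therefore
\[
\frac1{x_{n+1}}=\frac{u+nq_n}{n+1}\le\frac{u+nq_{n-1}}{n+1}\le\frac{u+(n-1)q_{n-1}}n=\frac1{x_n}.\qedhere
\]
\end{proof}

The factors $x_{n-j}$ in~\eqref{eq:law} are thus nearly equal. From now on $n$ is large, and we write $\rv S=\rv S_n$, $x=x_n$, $L=(\log n)^2$ and
\[
\pi_k=\frac{uw^{\binom k2}x^k}{n\,(k-1)!},\qquad\text{so that}\qquad\frac{\pi_{k+1}}{\pi_k}=\frac{xw^k}k.
\]

\begin{lemma}\label{lem:size}
For all $k\ge1$,
\begin{equation}\label{eq:sandwich}
\Big(1-\frac{k^2}n\Big)\pi_k\le\P(\rv S=k)\le\pi_k.
\end{equation}
For each fixed $r\ge0$, we have $\sum_{k>L}k^r\pi_k=\bigO(1/n)$, uniformly over admissible parameters.
\end{lemma}

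\begin{proof}
Lemma~\ref{lem:mono} gives $(1-j/n)x\le x_{n-j}\le x$ for $0\le j<n$. Together with~\eqref{eq:law}, this proves~\eqref{eq:sandwich} for $k\le n$. The case $k>n$ is trivial.

Put $\ell=\lceil\log n\rceil$. By~\eqref{eq:sandwich}, $\pi_k\le2$ for $k\le L$, and in particular for $k\le6\ell$. Hence
\[
(xw^\ell)^\ell\le x^\ell w^{\binom\ell2}=\frac{n\,(\ell-1)!\,\pi_\ell}u\le4e^\ell(\ell-1)!\le(3\ell)^\ell .
\]
For $k\ge6\ell$ it follows that $\pi_{k+1}/\pi_k\le1/2$, and so $\pi_k\le2^{6\ell+1-k}$. Since $L/\ell\to\infty$, the tail bound follows.
\end{proof}

\subsection{Tilted means}

Consider the RCG with a fixed $p\le1/2$. Let $\rv F=\sum_Qf(|Q|)$, where $f(k)=1$ or $f(k)=-\binom k2$. Thus $\rv F=\rv C_n$ or $\rv F=-\rv M_n$. Define
\[
c=\frac{\E f(\rv S)}{\E\rv S},\qquad g(k)=f(k)-ck,\qquad\sigma^2=n\,\E\frac{g(\rv S)^2}{\rv S}.
\]
Then $\E g(\rv S)=0$ and $\sum_Qg(|Q|)=\rv F-cn$. Removing a linear term in this way is customary in conditional limit theorems; see for instance~\cite{Holst}.

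\begin{proposition}\label{prop:tilt}
Uniformly for $0\le s\le n^{-1/3}$, and for $|s|\le n^{-1/3}$ if $p<1/2$,
\[
\log\E e^{s(\rv F-\E\rv F)}=\tfrac12\sigma^2s^2+\tO\big(|s|+n|s|^3\big).
\]
\end{proposition}

\begin{proof}
Let $\P_s$ be the law tilted by $e^{s\rv F}$, and let $\E_s$ be its expectation. Its parameters are $(e^s,w)$ if $\rv F=\rv C_n$ and $(1,we^{-s})$ if $\rv F=-\rv M_n$. They are admissible in the stated range, so Lemma~\ref{lem:size} applies to both $\P$ and $\P_s$.

That lemma gives $|c|\le\E\rv S^2=\tO(1)$, and we have $|g(k)|\le(1+|c|)k^2$. So $g(k)=\tO(1)$ for $k\le L$. Moreover, under either law, the event $\{\rv S>L\}$ contributes $\tO(1/n)$ to the expectations of $1$, $g(\rv S)$, $g(\rv S)/\rv S$ and $g(\rv S)^2/\rv S$.

Let $x'$ be the value of $x$ for the tilted parameters, and put $\eta=cs+\log(x'/x)$. The tilt multiplies $\pi_k$ by $e^{sf(k)}(x'/x)^k=e^{\eta k+sg(k)}$. With $\varepsilon=s^2+1/n$, the bounds~\eqref{eq:sandwich} therefore give, uniformly for $k\le L$,
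\begin{equation}\label{eq:tilt}
\P_s(\rv S=k)=e^{\eta k}\,\big(1+sg(k)+\tO(\varepsilon)\big)\,\P(\rv S=k).
\end{equation}
We bound $\eta$ by summing over $k\le L$. The left sides add up to $1+\bigO(1/n)$. Without the factors $e^{\eta k}$, the right sides are positive and add up to $1+\tO(\varepsilon)$, because $\E g(\rv S)=0$. These factors are all at least $e^\eta$ if $\eta\ge0$, and all at most $e^\eta$ if $\eta\le0$. Hence $\eta=\tO(\varepsilon)$, and~\eqref{eq:tilt} remains true with $e^{\eta k}$ deleted.

Now multiply~\eqref{eq:tilt} by $ng(k)/k$ and sum over $k\le L$. By~\eqref{eq:mean},
\[
\E_s\rv F-\E\rv F=n\,\E_s\frac{g(\rv S)}{\rv S}-n\,\E\frac{g(\rv S)}{\rv S}=\sigma^2s+\tO(1+ns^2).
\]
The left side is the derivative of $\log\E e^{s(\rv F-\E\rv F)}$, so integration from $0$ to $s$ finishes the proof.
\end{proof}

It remains to express $\sigma^2$ through $\mu=\E\rv S$ and $v=\Var(\rv S)$. In the next two sections we check that
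\begin{equation}\label{eq:H}
\mu\to\infty,\qquad v=\Omega(1),\qquad v=\bigO(\mu),\qquad\E(\rv S-\mu)^6=\bigO(v^3).
\end{equation}

\begin{corollary}\label{cor:clt}
Fix $p\le1/2$ and assume~\eqref{eq:H}. Then $\E\rv C_n\sim n/\mu$ and $\E\rv M_n\sim n\mu/2$. Both
\begin{equation}\label{eq:Y}
Y_n=\frac{\rv C_n-\E\rv C_n}{\sqrt{nv/\mu^3}}\qquad\text{and}\qquad Y_n=-\frac{\rv M_n-\E\rv M_n}{\sqrt{n\mu v/4}}
\end{equation}
satisfy $\E e^{tY_n}\to e^{t^2/2}$ for all $t\ge0$, and for all real $t$ if $p<1/2$.
\end{corollary}

\begin{proof}
By~\eqref{eq:H}, $\E|\rv S-\mu|^j=\bigO(v^{j/2})$ for $j\le6$. A finite geometric series and the bound $\rv S\ge1$ give
\[
\E\frac1{\rv S}=\sum_{j=0}^5\frac{\E(\mu-\rv S)^j}{\mu^{j+1}}+\E\frac{(\mu-\rv S)^6}{\mu^6\,\rv S}
=\frac1\mu+\frac v{\mu^3}\Big(1+\bigO\Big(\frac{\sqrt v}\mu+\frac{v^2}{\mu^3}\Big)\Big),
\]
and the $\bigO$-term tends to $0$. So~\eqref{eq:mean} yields $\E\rv C_n=n\E[1/\rv S]\sim n/\mu$ and $\E\rv M_n=n(\mu-1)/2$.

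For $\rv F=\rv C_n$ we have $g(k)=1-k/\mu$, and hence $\sigma^2=n(\E[1/\rv S]-1/\mu)\sim nv/\mu^3$. For $\rv F=-\rv M_n$ we have $g(k)=-\frac k2(k-\E\rv S^2/\mu)$, and hence
\[
\sigma^2=\frac n4\Big(\E\rv S^3-\frac{(\E\rv S^2)^2}\mu\Big)=\frac n4\Big(\mu v+\E(\rv S-\mu)^3-\frac{v^2}\mu\Big)\sim\frac{n\mu v}4 .
\]
In both cases $tY_n=s(\rv F-\E\rv F)$ with $s\sigma\to t$. Also $s=\tO(n^{-1/2})$, since $1\le\mu=\tO(1)$ and $v=\Omega(1)$. The error in Proposition~\ref{prop:tilt} is therefore $\tO(n^{-1/2})$.
\end{proof}

\section{The critical regime ($p=1/2$)}\label{sec:critical}

Here $u=w=1$, and $B_n$ is the $n$th Bell number. Let $X_n$ be a Poisson variable of mean $x=x_n$.

\subsection{Degree distribution}

\begin{proof}[Proof of~\eqref{eq:H} and of Theorem~\ref{thm:D}(ii), except for (a)]
We have $\pi_k=(xe^x/n)\,\P(X_n+1=k)$. By Lemma~\ref{lem:size}, for each fixed $r\ge0$,
\[
\sum_kk^r\,|\P(\rv S=k)-\pi_k|\le\frac1n\sum_kk^{r+2}\pi_k=\tO(1/n).
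\]
The case $r=0$ shows that $xe^x/n=1+\tO(1/n)$. Hence $x=\log n-\log\log n+o(1)$, and
\[
\sum_kk^r\,|\P(\rv S=k)-\P(X_n+1=k)|=\tO(1/n).
\]
This proves (b). It also shows that the moments of $\rv S$ and $X_n+1$, which are $\tO(1)$, differ by $\tO(1/n)$. The same then holds for the central moments, so
\[
\mu=x+1+o(1),\qquad v=x+o(1),\qquad\E(\rv S-\mu)^6=\bigO(x^3).
\]
Thus~\eqref{eq:H} holds with $\mu\sim v\sim\log n$, and $\rv D_n$ inherits asymptotic normality from $X_n$.
\end{proof}

\subsection{Numbers of cliques and edges}

The two second moment formulas below are known; see~\cite{Harper} and~\cite[Corollary~4.5]{GLMNP}.

\begin{proof}[Proof of Theorems~\ref{thm:C}(ii) and~\ref{thm:M}(ii)]
By Corollary~\ref{cor:clt} and Lemma~\ref{lem:mgf}, it suffices to show that $\limsup\E Y_n^2\le1$ for the variables in~\eqref{eq:Y}. We use the inequality $x_m\le x_{m+1}$, which reads
\[
B_{m-1}B_{m+1}\le(1+1/m)B_m^2.
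\]
A partition with $j$ blocks has $j+1$ extensions by one element and $(j+1)^2+1$ extensions by two. So $\E(\rv C_n+1)=B_{n+1}/B_n$ and $\E(\rv C_n+1)^2\le B_{n+2}/B_n$. Taking $m=n+1$, we get
\[
\Var(\rv C_n)\le\frac{(\E\rv C_n+1)^2}{n+1}\sim\frac n{\mu^2}\sim\frac{nv}{\mu^3}.
\]
By identifying the ends of an edge, we see that a given edge is present in $B_{n-1}$ cluster graphs, and that two given distinct edges are both present in $B_{n-2}$. So $\E\rv M_n=\binom n2B_{n-1}/B_n$ and $\E[\rv M_n(\rv M_n-1)]\le\binom n2^2B_{n-2}/B_n$. Taking $m=n-1$, we get
\[
\Var(\rv M_n)\le\E\rv M_n+\frac{(\E\rv M_n)^2}{n-1}\sim\frac{n\mu^2}4\sim\frac{n\mu v}4.\qedhere
\]
\end{proof}

\subsection{The generating function of the degree}

Statement (a) is not used elsewhere. It needs a separate argument because the sum $\E z^{\rv D_n}$ has cancellations when $z\notin[0,\infty)$. We use the number of urns in Stam's model~\cite{Stam}.

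\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)(a)]
Dobi\'nski's formula states that $B_j=e^{-1}\sum_{i\ge0}i^j/i!$ for $j\ge0$. Hence $\P(K=k)=k^n/(eB_nk!)$ defines a law on $k\ge1$, and $\E K^j=B_{n+j}/B_n$ for integers $j>-n$. The same formula gives
\[
\P(\rv D_n=d)=\binom{n-1}d\frac{B_{n-1-d}}{B_n}=\E\Big[\binom{n-1}dK^{-d}(1-1/K)^{n-1-d}\Big].
\]
So we may take $\rv D_n$, given $K$, to be binomial with parameters $n-1$ and $1/K$.

Put $R=xK/n$ and $j=\lceil\sqrt n\,\rceil$. By Lemma~\ref{lem:mono},
\[
\E R^j=\prod_{i=1}^j\frac{(n+i)x_n}{n\,x_{n+i}}\le\Big(1+\frac jn\Big)^j,\qquad
\E R^{-j}=\prod_{i=0}^{j-1}\frac{n\,x_{n-i}}{(n-i)x_n}\le\Big(1-\frac jn\Big)^{-j}.
\]
Both are bounded, so by Markov's inequality the event $\mathcal A=\{|\log R|>n^{-1/4}\}$ has probability $\bigO(\exp(-n^{1/4}))$. Outside $\mathcal A$ we have, uniformly, $n/K=x+o(1)$ and
\[
\E[z^{\rv D_n}\mid K]=\Big(1+\frac{z-1}K\Big)^{n-1}=(1+o(1))\,e^{x(z-1)}=(1+o(1))\,\E z^{X_n}.
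\]
By~\eqref{eq:sandwich}, $\E|z|^{2\rv D_n}\le(x/n)e^{x|z|^2}\le n^{\bigO(1)}$. By the Cauchy--Schwarz inequality, the contribution of $\mathcal A$ to $\E z^{\rv D_n}$ decays faster than every power of $n$. It is negligible because $|e^{x(z-1)}|\ge n^{-\bigO(1)}$.
\end{proof}

\section{The subcritical regime ($p<1/2$)}\label{sec:sub}

Now $u=1$, and $w=e^{-\beta}<1$ is fixed.

\begin{proposition}\label{prop:sub}
Along any subsequence on which $\theta_n-\lfloor\theta_n\rfloor\to\lambda\in[0,1]$, the variable $\rv S-\lfloor\theta_n\rfloor$ converges to $Z_\lambda$ in distribution and with all moments.
\end{proposition}

\begin{proof}
Following~\cite[Lemma~3.4]{GLMNP}, define $\tau>0$ by $x=\tau w^{1/2-\tau}$. We have $x\to\infty$, since $1\le\sum_k\pi_k\le xe^x/n$. We also have $x=n\P(\rv S=1)\le n$. Hence $\tau\to\infty$ and $\tau=\bigO(\log n)$. Completing the square gives
\[
\pi_k=\frac{w^{-\tau^2/2}}n\,w^{(k-\tau)^2/2}\,a_k,\qquad a_k=\frac{\tau^k}{(k-1)!}.
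\]
Since $a_{k+1}/a_k=\tau/k$, the sequence $a_k$ is largest at $k=\lceil\tau\rceil$, and $a_k\sim a_{\lceil\tau\rceil}$ when $k=\tau+\bigO(1)$. By~\eqref{eq:sandwich}, we can therefore write
\begin{equation}\label{eq:gauss}
\P(\rv S=k)=A\,h_k\,w^{(k-\tau)^2/2}\quad(k\in\mathbb Z),\qquad A=\frac{w^{-\tau^2/2}a_{\lceil\tau\rceil}}n,
\end{equation}
where $0\le h_k\le1$, and $h_k\to1$ when $k=\tau+\bigO(1)$.

Summing~\eqref{eq:gauss} over $k$ shows that $A=\Theta(1)$. Stirling's formula gives $\log a_{\lceil\tau\rceil}=\tau+\bigO(\log\tau)$, so
\[
\frac\beta2\Big(\tau+\frac1\beta\Big)^2=\log n+\bigO(\log\log n),\qquad\text{and hence}\qquad\tau=\theta_n+o(1).
\]
Put $k=\lfloor\theta_n\rfloor+d$. Along the subsequence, $h_kw^{(k-\tau)^2/2}$ tends to $w^{(d-\lambda)^2/2}$ for each $d$. It is at most $w^{d^2/2-2|d|}$ for all $d$ once $n$ is large. By dominated convergence, for each integer $r\ge0$,
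\[
A^{-1}\,\E(\rv S-\lfloor\theta_n\rfloor)^r\longrightarrow\sum_{d\in\mathbb Z}d^{\,r}w^{(d-\lambda)^2/2}.
\]
The case $r=0$ identifies the limit of $A$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C}(iii), \ref{thm:M}(iii) and~\ref{thm:D}(iii)]
Every subsequence has a further subsequence to which Proposition~\ref{prop:sub} applies. Consequently
\[
\mu=\theta_n+\bigO(1),\qquad v=V(\theta_n)+o(1),\qquad\E(\rv S-\mu)^6=\bigO(1),
\]
and~\eqref{eq:H} holds. Corollary~\ref{cor:clt} gives the means of $\rv C_n$ and $\rv M_n$. It applies for all real $t$, so Lemma~\ref{lem:mgf} gives the Gaussian limits and the variances $\Var(\rv C_n)\sim nv/\mu^3$ and $\Var(\rv M_n)\sim n\mu v/4$.

For the degrees, note that $\rv D_n-\lfloor\theta_n-1\rfloor=\rv S-\lfloor\theta_n\rfloor$. Each $\lambda\in[0,1)$ is a limit point of $\theta_n-\lfloor\theta_n\rfloor$, because $\theta_n\to\infty$ and $\theta_{n+1}-\theta_n\to0$.
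\end{proof}

\section{The supercritical regime ($p>1/2$)}\label{sec:super}

The following bound proves Part~(i) of Theorems~\ref{thm:C}, \ref{thm:M} and~\ref{thm:D}.

\begin{proposition}\label{prop:super}
For all $n\ge1$ and $p\ge1/2$, we have $\P(\rv C_n=1)\ge1-nw^{-n/2}$.
\end{proposition}

\begin{proof}
We may assume that $nw^{-n/2}<1$. If a largest clique has $n-j$ vertices, then every vertex has at least $j$ non-neighbours, so at least $nj/2$ edges are missing. There are at most $\binom nj\,j!\le n^j$ such cluster graphs, since a set of size $j$ has at most $j!$ partitions. Dividing all weights by that of the complete graph, we obtain
\[
\frac1{\P(\rv C_n=1)}\le\sum_{j\ge0}n^jw^{-nj/2}=\frac1{1-nw^{-n/2}}.\qedhere
\]
\end{proof}

\section{The near-critical regime ($p\downarrow1/2$)}\label{sec:window}

The lower bound below is that of~\cite[Lemma~7.1]{GLMNP}. Proposition~\ref{prop:super} supplies the upper bound.

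\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $b_n$ be the number of partitions of $\{1,\dots,n\}$. Placing $1,\dots,k$ in distinct blocks and distributing the other elements among them shows that $b_n\ge k^{n-k}$. With $k=\lfloor n/\log n\rfloor$, this gives $\log b_n\ge n\log n-\bigO(n\log\log n)$.

If $w\le1$, then the complete graph has the least weight and $q\le1/b_n$, which fails for large $n$. So $w>1$, every weight is at least $1$, and
\[
1-nw^{-n/2}\le q\le w^{\binom n2}/b_n.
\]
These two inequalities give $\log w=(2\log n+\bigO(\log\log n))/n$. Finally, $p_n=w/(1+w)=\frac12+\frac14\log w+\bigO((\log w)^3)$.
\end{proof}

\section{The sparse regime ($p\downarrow0$)}\label{sec:sparse}

Here we follow the idea of~\cite[Section~8]{GLMNP}, with Lemma~\ref{lem:size} shortening the estimates. We have $u=1$ and $w\sim p_n$. By~\eqref{eq:sandwich}, $\P(\rv S=k)\le\pi_k$ for all $k$, and $\P(\rv S=k)\sim\pi_k$ for fixed $k$.

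\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
(i) Put $y=x/n=\P(\rv S=1)\le1$. Then $\pi_2=nwy^2=\lambda y^2+o(1)$, and $\pi_{k+1}/\pi_k\le nw^2\to0$ for $k\ge2$. Hence $\P(\rv S\ge3)\to0$ and $y+\lambda y^2\to1$. Solving the quadratic equation gives the limit of $y$.

(ii) Put $m=d+1$, and define $\delta=\delta_n$ by $x=n^{(2m-1)/m^2+\delta}$. For fixed $k$,
\begin{equation}\label{eq:sparse}
\P(\rv S=k)\sim\pi_k=n^{k\delta-(k/m-1)^2+o(1)}.
\end{equation}
The case $k=m$ forces $\limsup\delta\le0$. So $\pi_k\to0$ for $k<m$, and $\pi_{k+1}/\pi_k\le xw^m\le n^{-1/m^2+o(1)}$ for $k\ge m$. As $\pi_m$ is bounded, it follows that $\P(\rv S=m)\to1$. This in turn forces $\delta\to0$, and~\eqref{eq:sparse} with $k=d'+1$ is the remaining claim.
\end{proof}

\appendix
\section{Nomenclature}

\begin{tabular}{ll}
\toprule
$u$, $w$ & weights per clique and per edge; the RCG has $u=1$, $w=p/(1-p)$\\
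$B_n$, $x=x_n$ & total weight on $n$ vertices, and the ratio $nB_{n-1}/B_n$\\
$\rv C_n$, $\rv M_n$ & numbers of cliques and of edges\\
$\rv D_n$, $\rv S=\rv S_n$ & degree and clique size of a uniform vertex\\
$\mu$, $v$ & mean and variance of $\rv S$\\
$\pi_k$, $L$ & approximation to $\P(\rv S=k)$, and the cutoff $(\log n)^2$\\
$\beta$, $\theta_n$ & $\log(1/w)$, and the typical clique size for $p<1/2$\\
$Z_\lambda$, $V(\lambda)$ & discrete Gaussian with centre $\lambda$, and its variance\\
\bottomrule
\end{tabular}

\end{document}
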